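\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\La}[1]{\Lambda^{#1}}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Young flattenings and Lagrange interpolation]
{Local equations for secant varieties of Veronese varieties via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg and Ottaviani proved that for $r\le\binom{\delta+n}{n}$ the $r$-th secant
variety of the Veronese variety $v_{2\delta+1}(\PP^n)$ is an irreducible component of
a rank locus of a Young flattening. A short elementary proof of this theorem is given.
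In a basis of Lagrange interpolation polynomials the flattening of a sum of $r$ powers
is block diagonal, and the conormal space can be read off for all $r$ at once.
No vector bundles, special configurations of points, inductions or results on weak
defectivity are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of problem}
Let $V=\CC^{n+1}$. The \emph{secant variety} $\sigma_r(v_d(\PP^n))\subset\PP S^dV$ is
the Zariski closure of the set of points $[x_1^d+\cdots+x_r^d]$ with $x_i\in V$. To
know its equations is to have a test for symmetric border rank at most $r$. The
classical equations are the minors of catalecticant matrices, for which see \cite{IK}.
In odd degree, Landsberg and Ottaviani \cite{LO} reached larger values of $r$ with
another matrix, the Young flattening $YF_{d,n}$, and showed that its minors cut out the
secant variety near a general point. The purpose of this note is to give a direct proof
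of their theorem.

\subsection{Young flattenings and the main result}
Throughout,
\[
n\ge2,\qquad d=2\delta+1,\qquad a=\Big\lfloor\frac n2\Big\rfloor,\qquad
N=\binom{\delta+n}{n}=\dim S^\delta V .
\]
The \emph{Young flattening} of $\psi\in S^dV$ is the linear map
\[
YF_{d,n}(\psi)\colon S^\delta V^*\otimes\La aV\longrightarrow S^\delta V\otimes\La{a+1}V
\]
that depends linearly on $\psi$ and is given on $d$-th powers by
\begin{equation}\label{def}
YF_{d,n}(x^d)(f\otimes\omega)=f(x)\,x^\delta\otimes(x\wedge\omega).
\end{equation}

\begin{theorem}[{Landsberg--Ottaviani \cite[Thm.~1.2.3]{LO}}]\label{main}
Let $1\le r\le N$.
\begin{enumerate}
\item The variety $\sigma_r(v_d(\PP^n))$ is an irreducible component of the zero set
$YF^r_{d,n}$ of the minors of size $\binom nar+1$ of $YF_{d,n}$.
\item If $n=2a$, then $YF_{d,n}$ is symmetric for even $a$ and skew-symmetric for odd
$a$. In the skew-symmetric case, {\rm(1)} also holds with the sub-Pfaffians of size
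$\binom nar+2$ in place of the minors.
\end{enumerate}
\end{theorem}

The proof also says where the equations suffice. If $x_1^\delta,\dots,x_r^\delta$ are
linearly independent, then the scheme defined by the minors, or by the sub-Pfaffians, is
smooth at $[x_1^d+\cdots+x_r^d]$ and agrees with the secant variety near that point.

\subsection{Relation to earlier work}
The only other proof we know of is the one in \cite{LO}. The chart compares the two.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{2.7cm}|p{5.4cm}|p{3.1cm}|}
\hline
\textbf{step} & \textbf{in \cite{LO}} & \textbf{here}\\
\hline
kernel of the flattening &
sections of a homogeneous vector bundle and a presentation of it (\S5, \S8) &
the block diagonal form \eqref{diag}\\
\hline
forms singular at $N$ points &
specialization to the vertices of $\delta+n$ hyperplanes, Castelnuovo--Mumford
regularity, and a double induction (\S7) &
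Lemma \ref{span}\\
\hline
the case $r<N$ &
downward induction (\S6), using the classification of weakly defective Veronese
varieties \cite{Ba,CC,Me} &
no separate argument\\
\hline
\end{tabular}
\end{center}

Two ideas are taken from \cite{LO}. One is to compare conormal spaces. The other is to
obtain conormal vectors from decomposable elements of the kernel, as products of two
forms of degree $\delta$ and a linear form. The products of $\delta$ linear forms used
in \cite[\S7]{LO} are, up to scale, the Lagrange polynomials of the special
configuration considered there. What we add is Lemma \ref{span}, which shows that the
interpolation property alone is enough, for every $r\le N$.

Viewing $\sum x_i^\delta\otimes x_i^\delta\otimes x_i$ as a diagonal matrix with entries
in $V$ is the starting point of tensor decomposition by simultaneous diagonalization
(Jennrich's method, see \cite{Ha,LRA}). Landsberg and Weyman \cite{LW} differentiate
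Strassen's equations at a diagonal $3\times3\times3$ tensor. The kernel vectors used below
are instances of those described by Oeding and Ottaviani \cite[\S3]{OO} in terms of
eigenvectors of tensors. No result from any of these papers is assumed.

\subsection{Overview}
In \S\ref{background} we write $YF_{d,n}$ as a bilinear form and recall how to
differentiate minors and Pfaffians. Theorem \ref{main} is proved in \S\ref{proofsect}.

\section{Background}\label{background}

\subsection{Notation}\label{notation}
The space $S^kV^*$ of forms of degree $k$ on $V$ is paired with $S^kV$ by
$\langle P,x^k\rangle=P(x)$. A form is \emph{singular} at $x$ if it vanishes at $x$
together with its first derivatives. Differentiating $P(x)=\langle P,x^d\rangle$ shows
that $P\in S^dV^*$ is singular at $x$ if and only if it annihilates the subspace
$x^{d-1}V\subset S^dV$.

Fix an isomorphism $\La{n+1}V\simeq\CC$. The wedge product then makes $\La{n-a}V$ dual
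to $\La{a+1}V$, and identifies $\theta\in\La nV$ with the linear form
$x\mapsto x\wedge\theta$. In this way $YF_{d,n}(\psi)$ becomes a bilinear form $B_\psi$
on $(S^\delta V^*\otimes\La aV)\times(S^\delta V^*\otimes\La{n-a}V)$, namely
\begin{equation}\label{bilinear}
B_\psi(f\otimes\omega,\;g\otimes\eta)
=\big\langle f\cdot g\cdot(\omega\wedge\eta),\;\psi\big\rangle .
\end{equation}
Indeed, both sides are linear in $\psi$, and for $\psi=x^d$ both equal
$f(x)g(x)\,x\wedge\omega\wedge\eta$.

\subsection{Conormal spaces}
The following fact is standard (compare \cite[\S2.5]{LO}). We write $T_\phi Y$ for the
Zariski tangent space of a scheme $Y$ at $\phi$.

\begin{proposition}\label{conormal}
Suppose that $B_\phi$ has rank $s$. Let $Y\subset S^dV$ be the scheme defined by the
minors of size $s+1$ of $B_\psi$ or, if all $B_\psi$ are skew-symmetric, by the
sub-Pfaffians of size $s+2$. If $B_\phi(u,\cdot)=0$ and $B_\phi(\cdot,w)=0$, then
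$B_\psi(u,w)=0$ for every $\psi\in T_\phi Y$.
\end{proposition}

\begin{proof}
The ideal of $Y$ does not depend on the choice of bases, so we may assume
$B_\phi=\left(\begin{smallmatrix}C&0\\0&0\end{smallmatrix}\right)$ with $C$ invertible
of size $s$. (For Pfaffians, use the same basis on both sides.) For $p,q>s$, the minor
of $B_{\phi+t\psi}$ with rows $1,\dots,s,p$ and columns $1,\dots,s,q$ equals
$t\det(C)(B_\psi)_{pq}+O(t^2)$. In the skew-symmetric case, for $s<p<q$, the
sub-Pfaffian with indices $1,\dots,s,p,q$ equals $t\Pf(C)(B_\psi)_{pq}+O(t^2)$. In both
cases the lower right block of $B_\psi$ vanishes for $\psi\in T_\phi Y$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsect}

\subsection{The flattening in a Lagrange basis}
Put $s=\binom nar$. If $n=2a$, then $\eta\wedge\omega=(-1)^a\,\omega\wedge\eta$ in
\eqref{bilinear}, which gives the assertions about symmetry and skew-symmetry. In this
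case $s$ is even, so a skew-symmetric matrix has rank at most $s$ exactly when its
sub-Pfaffians of size $s+2$ vanish.

Let $Y\subset S^dV$ be the affine scheme defined by the minors, or by the sub-Pfaffians,
in the theorem. Let $\Sigma$ be the affine cone over $\sigma_r(v_d(\PP^n))$. It is
irreducible, being the closure of the image of
\[
\mu\colon V^r\to S^dV,\qquad (y_1,\dots,y_r)\mapsto y_1^d+\cdots+y_r^d .
\]
For $x\ne0$ the map \eqref{def} has rank $\dim(x\wedge\La aV)=\binom na$. Since rank is
subadditive, $\Sigma\subseteq Y$.

The $\delta$-th powers span $S^\delta V$, so there are nonzero vectors $x_1,\dots,x_N$
such that $x_1^\delta,\dots,x_N^\delta$ is a basis. No two of the $x_i$ are
proportional. The dual basis $f_1,\dots,f_N$ of $S^\delta V^*$ consists of the
\emph{Lagrange polynomials}:
\[
f_i(x_i)=1,\qquad f_i(x_j)=0\quad\text{for } j\ne i .
\]
Let $\phi=x_1^d+\cdots+x_r^d$. By \eqref{bilinear},
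\begin{equation}\label{diag}
B_\phi(f_i\otimes\omega,\;f_j\otimes\eta)=
\begin{cases}
x_i\wedge\omega\wedge\eta&\text{if } i=j\le r,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Thus $B_\phi$ is block diagonal with $r$ nonzero blocks, each of rank $\binom na$, and
its rank is exactly $s$. The next lemma is proved in \S\ref{lemmasect}.

\begin{lemma}\label{span}
Every form of degree $d$ that is singular at $x_1,\dots,x_r$ is a sum of products
$f_if_j\ell$, with $\ell\in V^*$, of the following two types:
\begin{itemize}
\item[(A)] $i\ne j$ and $\ell(x_i)=\ell(x_j)=0$;
\item[(B)] $i=j>r$.
\end{itemize}
\end{lemma}

We claim that each such product annihilates $T_\phi Y$. Assume $\ell\ne0$ and choose a
basis $v_1,\dots,v_n$ of $\ker\ell$. For type (A), choose it with $v_1=x_i$ and
$v_n=x_j$. Put
\[
\omega=v_1\wedge\cdots\wedge v_a,\qquad \eta=v_{a+1}\wedge\cdots\wedge v_n,
\]
so that $\omega\wedge\eta$ is a nonzero multiple of $\ell$. Then \eqref{diag} gives
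\[
B_\phi(f_i\otimes\omega,\;\cdot\;)=0,\qquad B_\phi(\;\cdot\;,\,f_j\otimes\eta)=0 .
\]
For type (B) this holds because $i=j>r$. For type (A) it holds because $1\le a\le n-1$,
so that $x_i$ is a factor of $\omega$ and $x_j$ is a factor of $\eta$. By Proposition
\ref{conormal} and \eqref{bilinear}, $\langle f_if_j\ell,\psi\rangle=0$ for all
$\psi\in T_\phi Y$, as claimed.

By the lemma, all forms singular at $x_1,\dots,x_r$ annihilate $T_\phi Y$. By
\S\ref{notation}, this means
\[
T_\phi Y\subseteq x_1^{d-1}V+\cdots+x_r^{d-1}V .
\]
The right hand side is the image of the differential of $\mu$ at $(x_1,\dots,x_r)$. The
rank of the differential at any point is at most its generic rank, which is
$\dim\Sigma$. Hence
\[
\dim\Sigma\le\dim_\phi Y\le\dim T_\phi Y\le\dim\Sigma .
\]
So $Y$ is smooth of dimension $\dim\Sigma$ at $\phi$, and therefore coincides with
$\Sigma$ in a neighborhood of $\phi$. In particular $\Sigma$ is an irreducible component
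of $Y$. \qed

\subsection{Proof of Lemma \ref{span}}\label{lemmasect}
Let $M$ be the span of the products of type (A). We first show that
\begin{equation}\label{decomp}
S^dV^*=M+f_1^2V^*+\cdots+f_N^2V^* .
\end{equation}
The products $f_if_j\ell$ with $\ell\in V^*$ span $S^dV^*$, so it is enough to treat one
of them with $i\ne j$. Every linear form is the sum of one vanishing at $x_i$ and one
vanishing at $x_j$, so by symmetry we may assume $\ell(x_j)=0$. Then $f_j\ell$ vanishes
at all of $x_1,\dots,x_N$. The ideal of the point $[x_i]$ is generated by linear forms,
and the $f_k$ span $S^\delta V^*$, so we can write
\[
f_j\ell=\sum_{k=1}^Nf_k\ell_k\qquad\text{with }\ell_k\in V^*,\quad\ell_k(x_i)=0 .
\]
Evaluating at $x_k$ gives $\ell_k(x_k)=0$. Therefore, in
$f_if_j\ell=\sum_kf_if_k\ell_k$, the terms with $k\ne i$ are of type (A), and the
remaining term lies in $f_i^2V^*$. This proves \eqref{decomp}.

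Now let $P$ be singular at $x_1,\dots,x_r$, and write $P=Q+\sum_kf_k^2m_k$ with $Q\in M$
and $m_k\in V^*$. A product of type (A) has at least two factors vanishing at each of
$x_1,\dots,x_N$, so $Q$ is singular at all these points. Fix $i\le r$. The terms
$f_k^2m_k$ with $k\ne i$ are singular at $x_i$, hence so is $f_i^2m_i$. Since
$f_i(x_i)\ne0$, the linear form $m_i$ is singular at $x_i$, that is, $m_i=0$. Thus
$P=Q+\sum_{k>r}f_k^2m_k$. \qed

\begin{example}
Let $n=2$, $d=3$ and $r=3$. Then $f_1,f_2,f_3$ are coordinates on $V$ and $\phi$ is the
Fermat cubic. Up to scale, the only product in Lemma \ref{span} is $f_1f_2f_3$. It spans
the conormal line at $\phi$ of the Aronhold hypersurface $\sigma_3(v_3(\PP^2))$.
\end{example}

\begin{remark}
Any linearly independent powers $x_1^\delta,\dots,x_r^\delta$ extend to a basis of
$S^\delta V$ consisting of powers. This gives the local statement made after Theorem
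\ref{main}. The value of $a$ entered the proof of (1) only through the inequalities
$1\le a\le n-1$, so (1) holds for every $a$ in this range.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Ba} E.~Ballico,
\emph{On the weak non-defectivity of Veronese embeddings of projective spaces},
Cent. Eur. J. Math. \textbf{3} (2005), 183--187.

\bibitem{CC} L.~Chiantini and C.~Ciliberto,
\emph{Weakly defective varieties},
Trans. Amer. Math. Soc. \textbf{354} (2002), 151--178.

\bibitem{Ha} R.~A. Harshman,
\emph{Foundations of the PARAFAC procedure},
UCLA Working Papers in Phonetics \textbf{16} (1970), 1--84.

\bibitem{IK} A.~Iarrobino and V.~Kanev,
\emph{Power sums, Gorenstein algebras, and determinantal loci},
Lecture Notes in Math., vol.~1721, Springer, 1999.

\bibitem{LO} J.~M. Landsberg and G.~Ottaviani,
\emph{Equations for secant varieties of Veronese and other varieties},
Ann. Mat. Pura Appl. (4) \textbf{192} (2013), 569--606.
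Numbering refers to arXiv:1111.4567.

\bibitem{LW} J.~M. Landsberg and J.~Weyman,
\emph{On the ideals and singularities of secant varieties of Segre varieties},
Bull. Lond. Math. Soc. \textbf{39} (2007), 685--697.

\bibitem{LRA} S.~E. Leurgans, R.~T. Ross and R.~B. Abel,
\emph{A decomposition for three-way arrays},
SIAM J. Matrix Anal. Appl. \textbf{14} (1993), 1064--1083.

\bibitem{Me} M.~Mella,
\emph{Singularities of linear systems and the Waring problem},
Trans. Amer. Math. Soc. \textbf{358} (2006), 5523--5538.

\bibitem{OO} L.~Oeding and G.~Ottaviani,
\emph{Eigenvectors of tensors and algorithms for Waring decomposition},
J. Symbolic Comput. \textbf{54} (2013), 9--35.

\end{thebibliography}

\end{document}
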